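\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\half}{\frac12}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\title[Conformal modules over $CK_6$ and $K(1,N)$]
{Irreducible conformal modules over the superconformal algebras $CK_6$ and $K(1,N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cheng and Lam found the ranks of all finite irreducible conformal modules over the $N=2,3,4$ superconformal algebras. We solve the same problem for $CK_6$, the last superconformal algebra for which it was open. We determine all submodules of the finite Verma-type modules, the homology of all complexes formed by them, and the characters and ranks of their irreducible quotients. The proof treats $CK_6$ and all $K(1,N)$, $N\ge3$, together. For all these algebras we then remove the finiteness hypothesis, and give an explicit necessary and sufficient condition for the irreducibility of a Verma-type module of arbitrary rank.
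\vspace{.3cm}

\noindent{\bf Mathematics Subject Classifications (2020)}: 17B65, 17B10, 17B55
\vspace{.3cm}

\noindent{\bf Key words}: Superconformal algebras, conformal modules, characters
\end{abstract}

\maketitle

\section{Introduction}

Apart from current algebras, the finite simple conformal superalgebras form the series $W$, $S$ and $K$, together with the exceptional members $K_4'$ and $CK_6$ \cite{FK}. They encode the operator product expansions of the superconformal algebras. Their representation theory began with \cite{CK1}, where the Virasoro and Neveu-Schwarz cases were settled.

Cheng and Lam \cite{CL} showed that a finite irreducible module is the quotient of a Verma-type module $M(F)$, induced from a finite-dimensional irreducible module $F$ over the degree zero part $\g_0$ of the annihilation subalgebra. For $N=2,3,4$ they found the maximal submodule of every $M(F)$, and thus the rank over $\C[\pa]$ of every finite irreducible module.

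Most of this has since been extended. The proper irreducible quotients of Verma-type modules were realized in de Rham complexes for the series $W$ and $S$ \cite{BKLR}, and in a contact complex for the series $K$ \cite{BKL1}. The algebra $K_4'$ was treated in \cite{BC,Ba1}. For $CK_6$ the finite irreducible modules were classified in \cite{BKL2,MZ}. By \cite{BKL2} the reducible $M(F)$ form three families $\mathbf A$, $\mathbf B$, $\mathbf C$, which are linked by infinitely many complexes. The list of singular vectors does not by itself give the sizes of the irreducible quotients. Bagnoli \cite{Ba2} computed the homology of the complexes in the families $\mathbf A$ and $\mathbf C$, and left $\mathbf B$ open.

Our first purpose is to complete this case. We find all submodules of every finite $M(F)$ (Theorem \ref{structure}). In particular the complexes are exact throughout $\mathbf B$. We obtain a single character formula for the three families (Theorem \ref{character}), and a single rank formula
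\[
\tfrac83(2j+1)\Big(\big(b(b-1)-j(j+1)\big)^2-2b(b-1)\Big),
\]
where $b$ and $j$ are read off from the highest weight (Theorem \ref{ranks}). We do not use the classification of singular vectors. The argument applies equally to $K(1,N)$, $N\ge3$, where it recovers results of \cite{CL,BKL1}.

Our second purpose is to allow $F$ to be an arbitrary irreducible $\g_0$-module. We prove that, with one exception, $M(F)$ is reducible exactly when $F$ is annihilated by an explicit finite set of elements of $U(\g_0)$ (Theorem \ref{general}). For $CK_6$, where $\g_0\cong gl_4$, these are the sixteen Capelli minors of size three. For $K(1,N)$ they are a Casimir element and the Pfaffians of size four. The latter elements appear in the work of Hu and L\"u \cite[Theorem 3.9]{HL}, who show for $N\ge4$ that their vanishing is necessary for the reducibility of the closely related tensor modules.

The method is to spread the Duflo-Serganova cohomology \cite{DS} of a module over a quadric and to apply Bott's theorem. The passage from modules to complexes of sheaves is the correspondence of \cite{BGG}, in the version for quadrics due to Buchweitz \cite[Appendix]{BEH}; see \cite{ENSW} for its use with supersymmetry algebras. The idea of reading a free resolution from sheaf cohomology is taken from \cite{EFS}. What is special here is that the positive part of the annihilation subalgebra leaves very few possibilities for the sheaves.

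Section \ref{prelim} fixes notation and recalls the results we use. In Section \ref{homology} we compute homology by means of the quadric. This is applied to finite Verma-type modules in Section \ref{verma} and to their irreducible quotients in Section \ref{irred}. Section \ref{infinite} deals with modules of arbitrary rank.

The ground field is $\C$. We do not distinguish between a module and its parity reversal.

\section{Preliminaries}\label{prelim}

\subsection{The Annihilation Subalgebras}

Let $N\ge3$ and put $d=N-2$. The Lie superalgebra $K(1,N)_+$ is the space $\C[t]\otimes\La(\xi_1,\ldots,\xi_N)$ with bracket
\[
[f,g]=(2-\mathsf E)f\,\frac{\pa g}{\pa t}-\frac{\pa f}{\pa t}\,(2-\mathsf E)g
+(-1)^{p(f)}\sum_i\frac{\pa f}{\pa\xi_i}\frac{\pa g}{\pa\xi_i},
\]
where $\mathsf E=\sum_i\xi_i\frac{\pa}{\pa\xi_i}$. We give $t^n\xi_{i_1}\cdots\xi_{i_k}$ the degree $n+\frac k2-1$. Throughout, $\g$ is either $K(1,N)_+$ or, with $N=6$, its graded subalgebra $(CK_6)_+$; see \cite{CK2} and \cite[Section 3]{Ba2}.

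Let $V$ be the span of the $\xi_i$, with the form $(\xi_i|\xi_k)=\delta_{ik}$. Put $\pa=-\half$ and $L_0=-\frac t2$. Then
\[
\g_{-1}=\C\pa,\qquad \g_{-\half}=V,\qquad \g_0=\C L_0\oplus\La^2V,\qquad\La^2V=so(V),
\]
and $[\pa,\g_r]=\g_{r-1}$ for $r\ge0$. Let $\g_-=\C\pa\oplus V$. In $U(\g_-)$ we have $v^2=(v|v)\pa$ for $v\in V$.

Choose isotropic vectors $\xi_k^\pm$, $1\le k\le N/2$, which span mutually orthogonal planes and satisfy $(\xi_k^+|\xi_k^-)=1$. The elements $h_k=\xi_k^-\xi_k^+$ span a Cartan subalgebra of $so(V)$. Let $\ep_k$ be the dual basis, so that $\xi_k^\pm$ has weight $\pm\ep_k$. We use the standard positive roots, with half sum $\rho=(\frac d2,\frac d2-1,\ldots)$.

For $K(1,N)_+$ we have $\g_\half=tV\oplus\La^3V$. For $(CK_6)_+$ we have $\g_\half=tV\oplus\La^3_+V$, where $\La^3_+V$ is one of the two irreducible summands of $\La^3V$. A reflection of $V$ interchanges the two, and we take the one of highest weight $(1,1,1)$.

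\subsection{Verma-type Modules}

A $\g$-module $M$ has \emph{positive energy} if $M=\bigoplus_{n\ge0}M^n$, where $L_0$ acts on $M^n$ as $\Delta+\frac n2$ for some fixed $\Delta\in\C$. It is \emph{finite} if it is finitely generated over $\C[\pa]$. A vector is \emph{singular} if it is killed by all $\g_r$ with $r>0$. Descending induction on $r$, using $[\pa,\g_r]=\g_{r-1}$, shows that in a module of positive energy
\begin{equation}\label{torsion}
\pa v=0\quad\Longrightarrow\quad\g v=0.
\end{equation}

Let $F$ be a $\g_0$-module on which $L_0$ is a scalar. This is automatic if $F$ is irreducible, by Dixmier's form of Schur's lemma. Let $\g_{>0}$ act on $F$ by zero and put
\[
M(F)={\rm Ind}_{\g_{\ge0}}^\g F=U(\g_-)\otimes F.
\]
This module is free over $\C[\pa]$, and $M(F)/\pa M(F)=\La V\otimes F$. If $F$ is irreducible, then $M(F)$ has a unique irreducible quotient $L(F)$, and every irreducible module of positive energy arises in this way. By \eqref{torsion}, $\pa$ is injective on $L(F)$ unless $F$ is the trivial module, in which case $L(F)=\C$.

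Let $U^\la$ be the irreducible $so(V)$-module of dominant integral highest weight $\la$, and let $U^{\Delta,\la}$ be the same space with $L_0=\Delta$. By \cite[Theorem 3.1 and Corollary 3.1]{CL} the finite irreducible modules over the conformal superalgebra are the modules $L(U^{\Delta,\la})$, with the derivation acting as $\pa+\alpha$, $\alpha\in\C$.

We need one fact on duality. The conformal dual $M\mapsto M^*$ is a contravariant functor on finite $\C[\pa]$-free modules which preserves ranks and takes surjections to injections. By the main theorem of \cite{CCK}, $M(F)^*$ is induced from the dual of $F$, shifted by the supertrace of $\g_0$ on $\g_-$. Thus, with $U^{\la^*}=(U^\la)^*$,
\begin{equation}\label{dual}
M(U^{\Delta,\la})^*\cong M(U^{-\frac d2-\Delta,\la^*}).
\end{equation}

\subsection{The Quadric}

Let $Q\subset\mathbb P(V)$ be the quadric of isotropic lines. It has dimension $d$ and canonical sheaf $\omega\cong\mc O(-d)$. Its homogeneous coordinate ring is $\bigoplus_{s\ge0}R_s$ with $R_s=H^0(Q,\mc O(s))$. We have $H^d(Q,\omega(-s))=R_s^*\cong U^{s\ep_1}$ for $s\ge0$, and $H^p(Q,\mc O(s))=0$ for $0<p<d$ and all $s$.

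Fix $x=\xi_1^+$, and let $W\subset V$ be the orthogonal complement of $\xi_1^+$ and $\xi_1^-$. Then $Q=G/P$, where $G={\rm Spin}(V)$ and $P$ is the stabilizer of $\C x$. The Lie algebra of $P$ is $\C h_1\oplus\La^2W\oplus xW$.

Let $\Sigma$ be the set of integral weights of the form
\[
\mu=a\ep_1+\gamma_j,\qquad\gamma_j=j(\ep_2+\ep_3),
\]
where $j\in\half\Z_+$ for $CK_6$, while $j=0$ and $\gamma_0=0$ for $K(1,N)$. So $a\in j+\Z$, except that $a\in\half\Z$ when $N=3$. Call $\mu$ \emph{regular} if $\mu+\rho$ is orthogonal to no root. In that case let $w$ be the Weyl group element with $w(\mu+\rho)$ dominant, let $\ell(\mu)$ be its length, and put
\[
\mu^+=w(\mu+\rho)-\rho,\qquad U_\mu=U^{\frac a2,\mu^+}.
\]

Let $E(\mu)$ be the irreducible $P$-module of highest weight $\mu$, and $\mc E(\mu)$ the homogeneous bundle with fibre $E(\mu)$ at $\C x$. Then $\mc E(\mu)(1)=\mc E(\mu-\ep_1)$. Bott's theorem \cite{Bo} for $\mc E(\mu)^*$, combined with Serre duality, reads
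\begin{equation}\label{bott}
H^p(Q,\mc E(\mu)\otimes\omega)=
\begin{cases}U^{\mu^+},&\mu\text{ regular and }p=d-\ell(\mu),\\0,&\text{otherwise.}\end{cases}
\end{equation}

\begin{lem}\label{weights}
The regular weights $\mu=a\ep_1+\gamma_j$ in $\Sigma$ are as follows.
\[
\begin{array}{llll}
\mathbf A:&a\ge j,&\ell(\mu)=0,&\mu^+=\mu,\\
\mathbf B:&|a+2|<j,&\ell(\mu)=2,&\mu^+=(j-1,j-1,a+2),\\
\mathbf C:&a\le-j-d,&\ell(\mu)=d,&\mu^+=(-a-d)\ep_1+j(\ep_2-\ep_3).
\end{array}
\]
The modules $U_\mu$ are pairwise non-isomorphic. Every non-zero $\nu\in\Sigma$ equals $\mu+\ell(\mu)\ep_1$ for exactly one regular $\mu$. For $\nu=0$ there are two such weights, namely $0$ and $-d\ep_1$.
\end{lem}

\begin{proof}
We have $\mu+\rho=(a+\frac d2,\frac d2-1,\frac d2-2,\ldots)$ for $K(1,N)$, and $\mu+\rho=(a+2,j+1,j)$ for $CK_6$. Only the $d$ positive roots involving $\ep_1$ can pair non-positively with it, and sorting the coordinates gives the table. The module $U_\mu$ determines $a$ and the length of the vector $\mu+\rho$, hence also $j$. Finally, $c=a+\ell(\mu)$ runs over $c\ge j$, $|c|<j$ and $c\le-j$ in the three rows.
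\end{proof}

For $\nu\in\Sigma$ put $F(\nu)=U_\mu$, where $\mu+\ell(\mu)\ep_1=\nu$ and we take $\mu=0$ if $\nu=0$. The only $U_\mu$ not of this form is
\[
F'=U_{-d\ep_1}=U^{-\frac d2,0}.
\]
Put $\widetilde F(\nu)=F(\nu)$ for $\nu\ne0$, and $\widetilde F(0)=F(0)\oplus F'$. We abbreviate $M(F(\nu))$ and $L(F(\nu))$ to $M(\nu)$ and $L(\nu)$.

\section{Homology of Conformal Modules}\label{homology}

Let $M$ be a module of positive energy. We study the $\g_0$-modules
\[
H_s(M)={\rm Tor}_s^{U(\g_-)}(\C,M).
\]
In particular $H_0(M)=M/VM$, and any graded complement of $VM$ generates $M$ over $U(\g_-)$. Write $H_s(M)^m$ for the eigenspace of $L_0$ with eigenvalue $\Delta+\frac m2$.

Since $x^2=0$, we can also form $M_x=\ker x/\operatorname{im}x$ as in \cite{DS}. If $xv=0$ and $y\in\g_\half$, then $[x,y]v=xyv$. Hence
\[
\kk=[x,\g_\half]
\]
acts as zero on $M_x$. For $K(1,N)$ put $\mf a=\La^2W$ and $\mf a'=0$. For $CK_6$ write $\La^2W=\mf a\oplus\mf a'$, where $\mf a$ and $\mf a'$ are the copies of $sl_2$ with roots $\pm(\ep_2-\ep_3)$ and $\pm(\ep_2+\ep_3)$, respectively.

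\begin{lem}\label{k}
We have $\kk=\C(2L_0-h_1)\oplus\mf a\oplus xW$.
\end{lem}

\begin{proof}
The bracket gives $[x,f]=x\frac{\pa f}{\pa t}-\frac{\pa f}{\pa\xi_1^-}$. So $[x,t\xi_1^-]=2L_0-h_1$, $[x,tx]=0$ and $[x,tW]=xW$. The eigenspaces of $h_1$ in $\La^3V$ are
\[
x\La^2W,\qquad\xi_1^-xW\oplus\La^3W,\qquad\xi_1^-\La^2W.
\]
The operator $\operatorname{ad}x$ kills the first, maps the second into $xW$, and sends $\xi_1^-f$ in the third to $-f$. This settles $K(1,N)$. The weights of $\La_+^3V$ with first coordinate $-1$ are $(-1,1,-1)$, $(-1,0,0)$ and $(-1,-1,1)$, each with multiplicity one. So $\La^3_+V$ meets the third eigenspace in $\xi_1^-\mf a$, which settles $CK_6$.
\end{proof}

Let $x_1,\ldots,x_N\in R_1$ be the coordinates dual to $\xi_1,\ldots,\xi_N$. For $m\in\Z$ define a complex of sheaves on $Q$ by
\[
\mc C^n(M,m)=M^n\otimes\omega(n-m),\qquad\delta=\sum_i\xi_i\otimes x_i.
\]
Indeed $\delta^2=\pa\otimes\sum x_i^2=0$. Let $L_0$ act on $\omega(k)$ as $-\frac k2$. Then $\g_0$ acts on this complex, with $L_0=\Delta+\frac m2$. We denote its hypercohomology by $\HH^\bullet(M,m)$.

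\begin{lem}\label{hyper}
Suppose that $\pa$ is injective on $M$. Then
\[
\HH^{m+d-s}(M,m)\cong H_s(M)^m,\qquad s\ge1,
\]
and $\HH^{m+d}(M,m)$ is the kernel of a map $\tau:H_0(M)^m\to Z(M,m)$, where $Z(M,m)$ is the middle cohomology of
\[
M^{m+d}\longrightarrow M^{m+d+1}\otimes R_1\longrightarrow M^{m+d+2}\otimes R_2.
\]
These maps are natural in $M$ and commute with $so(V)$. If $M=M(F)$, then $\tau$ is injective.
\end{lem}

\begin{proof}
The spectral sequence with first page $M^n\otimes H^p(Q,\omega(n-m))$ has only the rows $p=0$ and $p=d$. Row $d$ is a graded piece of the complex
\begin{equation}\label{koszul}
\cdots\longrightarrow M\otimes R_2^*\longrightarrow M\otimes R_1^*\longrightarrow M\longrightarrow0,
\end{equation}
with $M^{m-s}\otimes R_s^*$ in total degree $m+d-s$. Row $0$ begins with $M^{m+d}$, in total degree $m+d$. It has no cohomology there, since a vector killed by $V$ is killed by $\pa$. So the only higher differential that can be non-zero goes from total degree $m+d$ in row $d$ to $Z(M,m)$. Call it $\tau$. This proves the first assertions, with the homology of \eqref{koszul} in place of $H_s(M)$.

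By the PBW theorem, $U(\g_-)$ is free over $\C[v]/(v^2)$ for each non-zero isotropic $v$. So for $M=M(0)\cong U(\g_-)$ the complex $\mc C(M,m)$ of vector bundles is exact on each fibre, hence exact. Therefore \eqref{koszul} for this $M$ is a $\g_0$-equivariant resolution of $\C$ by free right $U(\g_-)$-modules. Tensoring it with an arbitrary $M$ shows that \eqref{koszul} always computes $H_s(M)$. Finally $\mc C(M(F),m)=\mc C(M(0),m)\otimes F$ is exact, so $\tau$ is injective for $M(F)$.
\end{proof}

Suppose now that $M$ is finite. Then each graded piece $M_x^n$ is a finite-dimensional $P$-module. By Lemma \ref{k} the subalgebra $\mf a\oplus xW$ kills it, and $h_1$ acts on it as $2\Delta+n$. Hence it is a direct sum of modules $E(\nu)$, where $\nu\in\Sigma$ has first coordinate $2\Delta+n$.

\begin{prop}\label{key}
Let $M$ be a finite module of positive energy on which $\pa$ is injective. Write $M_x=\bigoplus_{\nu\in S}E(\nu)$, where $S$ is a multiset in $\Sigma$. Then
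\[
H_s(M)\cong\bigoplus_{\nu\in S}\widetilde F(\nu+s\ep_1),\qquad s\ge1,
\]
and $\bigoplus_{\nu\in S}\widetilde F(\nu)$ embeds in $H_0(M)$.
\end{prop}

\begin{proof}
The differentials of $\mc C(M,m)$ are $G$-equivariant, so they have constant rank. Its $n$-th cohomology sheaf $\mc H^n$ is therefore the homogeneous bundle with fibre $M_x^n$, tensored with $\omega(n-m)$. A summand $E(\nu)$ of $M_x^n$ gives the summand $\mc E(\mu)\otimes\omega$ of $\mc H^n$, where
\[
\mu=\nu+(m-n)\ep_1.
\]
The first coordinate of $\mu$ is $2\Delta+m$, which is twice the eigenvalue of $L_0$ on the complex. By \eqref{bott} this summand contributes $U_\mu$ to $H^{d-\ell(\mu)}(Q,\mc H^n)$ if $\mu$ is regular, and contributes nothing else.

Consider the spectral sequence $H^p(Q,\mc H^n)\Rightarrow\HH^{p+n}(M,m)$. By Lemma \ref{weights} the module $U_\mu$ determines $\ell(\mu)$. So terms with different $p$ have no constituent in common, and all differentials vanish. The copy of $U_\mu$ above has total degree $n+d-\ell(\mu)$. This equals $m+d-s$ if and only if $\mu+\ell(\mu)\ep_1=\nu+s\ep_1$. Now sum over $m\in\Z$ and apply Lemmas \ref{weights} and \ref{hyper}.
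\end{proof}

For finite $M$ let $\ch M$ be its formal $so(V)$-character, with $q^\kappa$ recording the $L_0$-eigenvalue $\kappa$. Comparing the Euler characteristics of \eqref{koszul} for $M$ and for $U(\g_-)$, we get
\begin{equation}\label{euler}
\ch M=\frac{\prod_\beta(1+q^\half e^\beta)}{1-q}\sum_{s\ge0}(-1)^s\ch H_s(M),
\end{equation}
where $\beta$ runs over the $N$ weights of $V$.

\section{Finite Verma-type Modules}\label{verma}

In this section $F$ is a finite-dimensional irreducible $\g_0$-module and $K$ is the maximal submodule of $M(F)$. As $M(F)$ is free over $U(\g_-)$ and $H_0(M(F))=H_0(L(F))=F$, we have
\begin{equation}\label{shift}
H_s(K)\cong H_{s+1}(L(F)),\qquad s\ge0.
\end{equation}

\begin{lem}\label{HL}
If $M(F)$ is reducible, then $F\cong F(\nu)$ for some $\nu\in\Sigma$, and $H_s(L(\nu))\cong\widetilde F(\nu+s\ep_1)$ for all $s\ge1$.
\end{lem}

\begin{proof}
If $F$ is trivial, then $\nu=0$, and \eqref{koszul} gives $H_s(\C)=R_s^*=F(s\ep_1)$. Otherwise Proposition \ref{key} applies to $L(F)$. The multiset $S$ is not empty, because $H_1(L(F))=H_0(K)\ne0$. But $\bigoplus_{\nu\in S}\widetilde F(\nu)$ embeds in the irreducible module $F$. So $S$ consists of a single weight $\nu\ne0$, and $F\cong F(\nu)$.
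\end{proof}

In particular $M(F')$ is irreducible.

\begin{lem}\label{kernel}
Suppose that $M(\nu)$ is reducible.
\begin{itemize}
\item[i.] If $\nu\ne-\ep_1$, then $M(\nu+\ep_1)$ is reducible and $K\cong L(\nu+\ep_1)$.
\item[ii.] If $\nu=-\ep_1$, there is a non-split exact sequence $0\to M(F')\to K\to\C\to0$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{shift} and Lemma \ref{HL} we have $H_s(K)\cong\widetilde F(\nu+(s+1)\ep_1)$ for $s\ge0$. Thus $H_1(K)\ne0$, and $K$ is not free over $U(\g_-)$.

In case (i), $H_0(K)$ is irreducible. So $K$ is generated by its lowest component, which is a copy of $F(\nu+\ep_1)$ consisting of singular vectors. Hence $K$ is a quotient of $M(\nu+\ep_1)$, and a proper one since it is not free. Now Lemma \ref{HL} applies to $\nu+\ep_1$ and shows that $K$ and $L(\nu+\ep_1)$ have the same homology. By \eqref{euler} they have the same character, so the surjection $K\to L(\nu+\ep_1)$ is bijective.

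In case (ii), $H_0(K)=F'\oplus F(0)$, and $F'$ has the lower eigenvalue of $L_0$. So the lowest component of $K$ generates a copy of the irreducible module $M(F')$. The quotient $K/M(F')$ has $H_0=F(0)$, so it is a non-zero quotient of $M(0)$. By (i) it is either $M(0)$ or $\C$. In the first case $K$ would be free, which it is not. The sequence does not split because $\pa$ is injective on $K$.
\end{proof}

\begin{thm}\label{structure}
Let $F$ be a finite-dimensional irreducible $\g_0$-module. Then $M(F)$ is reducible if and only if $F\cong F(\nu)$ for some $\nu\in\Sigma$. Furthermore:
\begin{itemize}
\item[i.] For $\nu\ne-\ep_1$ the module $M(\nu)$ has exactly one non-zero proper submodule, and it is isomorphic to $L(\nu+\ep_1)$.
\item[ii.] The module $M(-\ep_1)$ has exactly two non-zero proper submodules $M(F')\subset K$, and $K/M(F')\cong\C$.
\item[iii.] $H_s(L(\nu))\cong\widetilde F(\nu+s\ep_1)$ for all $\nu\in\Sigma$ and $s\ge1$.
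\end{itemize}
\end{thm}

\begin{proof}
It remains only to show that $M(\nu)$ is reducible for every $\nu=c\ep_1+\gamma_j$ in $\Sigma$.

Let $c\ge j$, and let $v$ be a highest weight vector of $F(\nu)=U^{\frac c2,\nu}$. By Lemma \ref{k} we have $\kk v=0$. So $yxv=[y,x]v=0$ for $y\in\g_\half$, and $xv$ is a singular vector of degree one.

Let $c\le-j$ and $\nu\ne0$, and put $\nu'=-c\ep_1+\gamma_j$. By \eqref{dual} and Lemma \ref{weights} we have $M(\nu)\cong M(\nu')^*$. By the previous case $L(\nu')$ is a proper quotient of $M(\nu')$, and it is free over $\C[\pa]$. Its dual is a non-zero submodule of $M(\nu)$ of smaller rank.

The weights with $|c|<j$ are reached from $c=-j$ by repeated use of Lemma \ref{kernel}(i).
\end{proof}

For $\nu\ne-\ep_1$ let $\nabla:M(\nu+\ep_1)\to M(\nu)$ be a homomorphism with image $L(\nu+\ep_1)$. By the theorem, every non-zero non-invertible homomorphism between the modules $M(F)$ of this section is a multiple of some $\nabla$ or of the inclusion $M(F')\to M(-\ep_1)$. So for $CK_6$ the following statement covers all the complexes of \cite{BKL2}.

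\begin{cor}\label{exact}
If $\nu\in\Sigma$ and $\nu\notin\Z\ep_1$, then the sequence
\[
\cdots\longrightarrow M(\nu+\ep_1)\overset\nabla\longrightarrow M(\nu)\overset\nabla\longrightarrow M(\nu-\ep_1)\longrightarrow\cdots
\]
is exact. In particular there is no homology at any module of the family $\mathbf B$. The two remaining complexes
\begin{gather*}
\cdots\longrightarrow M(2\ep_1)\longrightarrow M(\ep_1)\longrightarrow M(0)\longrightarrow0,\\
0\longrightarrow M(F')\longrightarrow M(-\ep_1)\longrightarrow M(-2\ep_1)\longrightarrow\cdots
\end{gather*}
have homology $\C$ at $M(0)$ and at $M(-\ep_1)$, and are exact elsewhere.
\end{cor}

\begin{rem}
The list of reducible modules agrees with \cite{BKL2}, and the homology in the families $\mathbf A$ and $\mathbf C$ agrees with \cite{Ba2}. For $K(1,3)$ and $K(1,4)$ the modules $M(-\ep_1)$ are the two cases found in \cite{CL} in which the singular vectors fail to generate the maximal submodule.
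\end{rem}

\section{Finite irreducible Modules over $CK_6$ and $K(1,N)$}\label{irred}

Let $\chi$ be the linear map given on integral weights $\eta$ by
\[
\chi(e^\eta)=\frac{\sum_w{\rm sgn}(w)e^{w(\eta+\rho)}}{\sum_w{\rm sgn}(w)e^{w\rho}},
\]
where $w$ runs over the Weyl group of $so(V)$. For $\mu\in\Sigma$ we have $\chi(e^\mu)=(-1)^{\ell(\mu)}\ch U^{\mu^+}$ if $\mu$ is regular, and $\chi(e^\mu)=0$ otherwise. The next formula has the shape of the Bernstein-Leites formula for $sl(1,n)$ \cite{BL}.

\begin{thm}\label{character}
Let $\mu=a\ep_1+\gamma_j\in\Sigma$ be regular and different from $-d\ep_1$. Then
\[
\ch L(U_\mu)=(-1)^{\ell(\mu)}\frac{q^{a/2}}{1-q}\;
\chi\Big(e^\mu\prod_{\beta\ne\ep_1}(1+q^\half e^\beta)\Big),
\]
where $\beta$ runs over the weights of $V$ other than $\ep_1$.
\end{thm}

\begin{proof}
By Theorem \ref{structure}(iii) and Lemma \ref{weights}, the total homology of $L(U_\mu)$ is the sum of the modules $U_{\mu'}$ over the regular weights $\mu'=\mu+n\ep_1$ with $n\ge0$. The summand $U_{\mu'}$ lies in homological degree $n+\ell(\mu')-\ell(\mu)$. So \eqref{euler} becomes
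\begin{equation}\label{series}
\ch L(U_\mu)=(-1)^{\ell(\mu)}q^{a/2}\,\frac{\prod_\beta(1+q^\half e^\beta)}{1-q}
\sum_{n\ge0}(-q^\half)^n\chi(e^{\mu+n\ep_1}).
\end{equation}
The product is invariant under the Weyl group and can be moved inside $\chi$. The geometric series then cancels the factor with $\beta=\ep_1$.
\end{proof}

Let $D_j(a)$ be Weyl's dimension polynomial evaluated at $a\ep_1+\gamma_j$.

\begin{lem}\label{abel}
Let $p$ be a polynomial with $p(a)+p(a+1)=2^ND_j(a)$ identically in $a$. Then, for $\mu$ as in Theorem \ref{character}, the module $L(U_\mu)$ has rank $(-1)^{\ell(\mu)}p(a)$.
\end{lem}

\begin{proof}
In \eqref{series} put $z=q^\half$, replace characters by dimensions, and multiply by $1-q$. We see that $(-1)^{\ell(\mu)}$ times the rank is the value at $z=1$ of the rational function
\[
\sum_{n\ge0}(-z)^n2^ND_j(a+n)=p(a)+(1-z)\sum_{n\ge0}(-z)^np(a+n+1).
\]
The last sum has no pole other than $z=-1$.
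\end{proof}

We can now state the result for $CK_6$ in the form of the theorems of \cite{CL}.

\begin{thm}\label{ranks}
Let $\g=(CK_6)_+$, let $\Delta\in\C$, and let $\la=(\la_1,\la_2,\la_3)$ be dominant integral. Put $b=2\Delta+2$ and
\[
r(b,j)=\tfrac83(2j+1)\Big(\big(b(b-1)-j(j+1)\big)^2-2b(b-1)\Big).
\]
The rank of $L(U^{\Delta,\la})$ over $\C[\pa]$ is
\begin{itemize}
\item[i.] $r(b,\la_2)$, if $\la_2=\la_3$ and $2\Delta=\la_1$,
\item[ii.] $r(b,\la_2+1)$, if $\la_1=\la_2$ and $2\Delta=\la_3-2$,
\item[iii.] $r(b,\la_2)$, if $\la_2=-\la_3$, $2\Delta=-\la_1-4$ and $\la\ne0$,
\item[iv.] $64\dim U^\la$ otherwise.
\end{itemize}
The even and odd parts always have equal rank.
\end{thm}

\begin{proof}
Cases (i)--(iii) are the rows of Lemma \ref{weights} with $F'$ removed, so (iv) follows from Theorem \ref{structure}. With $b=a+2$ and $J=j(j+1)$, Weyl's formula gives
\[
D_j(a)=\tfrac1{12}(2j+1)(b^2-j^2)\big(b^2-(j+1)^2\big)=\tfrac1{12}(2j+1)\big((b^2-J)^2-b^2\big).
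\]
On the other hand
\begin{align*}
r(b,j)+r(b+1,j)&=\tfrac83(2j+1)\big((b^2-J-b)^2+(b^2-J+b)^2-4b^2\big)\\
&=64D_j(a).
\end{align*}
All the lengths $\ell(\mu)$ are even, so Lemma \ref{abel} gives (i)--(iii). The last assertion holds because $\xi_1$ is an odd $\C[\pa]$-linear operator with square $\pa$.
\end{proof}

\begin{rem}
The adjoint module has $\Delta=\half$ and $\la=(1,1,1)$, and indeed $r(3,1)=32$. For $\la=(\half,\half,\half)$ the rank is $8$ at $\Delta=\frac14$, it is $176$ at $\Delta=-\frac34$, and it is $256$ for every other $\Delta$.
\end{rem}

\begin{rem}
For $K(1,N)$ we have $D_0(a)=\binom{a+d}{d}+\binom{a+d-1}{d}$, so that $p(a)=2^N\binom{a+d-1}d$. Hence $L(U^{\Delta,k\ep_1})$ has rank $2^N\binom{k+d-1}d$ if $2\Delta=k$, and rank $2^N\binom{k+d}d$ if $2\Delta=-k-d$ and $k>0$. In the notation of \cite{CL} these are $4\La$ and $4\La+8$ for $N=3$, where $\La=2k$, and $8\La(\La+1)$ and $8(\La+1)(\La+2)$ for $N=4$, where $\La=k$.
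\end{rem}

\section{Irreducible Modules of arbitrary rank}\label{infinite}

We now drop the assumption that $F$ is finite-dimensional. Put $X_{ik}=\xi_i\xi_k\in so(V)$ and $\Omega=-\sum_{i<k}X_{ik}^2\in U(so(V))$. The element $\Omega$ acts on $U^\la$ as $(\la|\la+2\rho)$.

Define a finite subset $\mc G$ of $U(\g_0)$ as follows. For $K(1,N)$ it consists of
\[
\Omega-2L_0(2L_0+d)\quad\text{and}\quad X_{ik}X_{lm}-X_{il}X_{km}+X_{im}X_{kl}\quad(i<k<l<m).
\]
For $CK_6$ we identify $\g_0$ with $gl_4$ through its action on $U^{\frac14,(\half,\half,\half)}$, using a basis of weight vectors in decreasing order. Then $4L_0$ is the identity matrix, and $\kk$ consists of the matrices whose first two columns vanish. With $e_{ik}$ the matrix units, $\mc G$ consists of the Capelli minors
\[
\sum_{\sigma\in S_3}{\rm sgn}(\sigma)\,
(e_{i_{\sigma(1)}k_1}+2\delta_{i_{\sigma(1)}k_1})
(e_{i_{\sigma(2)}k_2}+\delta_{i_{\sigma(2)}k_2})\,e_{i_{\sigma(3)}k_3},
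\]
where $i_1<i_2<i_3$ and $k_1<k_2<k_3$.

Let $\Sigma_0$ be the set of weights $c\ep_1+\gamma_j\in\Sigma$ with $c\le-j-2$. Let $I\subset U(\g_0)$ be the intersection of the annihilators of the modules $F(\nu)$, $\nu\in\Sigma_0$. Let $\theta$ be the character by which $\kk$ acts on the fibre of $\omega$ at $\C x$, and put $\kk_\theta=\{X-\theta(X)\mid X\in\kk\}$.

\begin{lem}\label{right}
We have $I\subset\kk_\theta U(\g_0)$.
\end{lem}

\begin{proof}
Put $\mf l=\C L_0\oplus\mf a'$ and $\mf u=\xi_1^-W$, so that $\g_0=\kk\oplus\mf l\oplus\mf u$. By the PBW theorem, an element $u\in I$ is congruent modulo $\kk_\theta U(\g_0)$ to a finite sum $\sum_\alpha u_\alpha Y^\alpha$. Here $u_\alpha\in U(\mf l)$, and the $Y^\alpha$ are distinct monomials in a basis of the abelian algebra $\mf u$.

Fix $j$, let $\mu=a\ep_1+\gamma_j$ with $a\ll0$, and let $L_0$ act on $\mc E(\mu)\otimes\omega$ as $\frac a2$. Then $\kk$ acts through $\theta$ on the fibre at $\C x$. By \eqref{bott} the global sections form a module $F(\nu)$ with $\nu\in\Sigma_0$. So every section $f$ satisfies
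\[
\sum_\alpha u_\alpha\cdot(Y^\alpha f)(\C x)=0.
\]
Up to sign, the vectors $(Y^\alpha f)(\C x)$ are the partial derivatives of $f$ at the origin of the chart $\exp(\mf u)\C x$. By Serre's vanishing theorem, the finitely many that occur can be prescribed arbitrarily once $a\ll0$. Hence each $u_\alpha$ kills the fibre for all $a\ll0$.

Regard $u_\alpha$ as a polynomial in $L_0$ with coefficients in $U(\mf a')$. Letting $a$ and then $j$ vary, we see that these coefficients kill every finite-dimensional irreducible $\mf a'$-module. So they are zero.
\end{proof}

Statements like the next one are familiar from the theory of dual pairs, cf.~\cite{LS}. We include a proof.

\begin{lem}\label{generators}
The two-sided ideal $I$ is generated by $\mc G$.
\end{lem}

\begin{proof}
We first check that $\mc G\subset I$. Let $\nu=c\ep_1+\gamma_j\in\Sigma_0$. For $K(1,N)$ we have $2L_0=c-d$ and $\Omega=c(c-d)$ on $F(\nu)$. If $N\ge4$, then $F(\nu)$ is a space of harmonic polynomials, and the Pfaffians in the operators $z_i\frac\pa{\pa z_k}-z_k\frac\pa{\pa z_i}$ vanish identically.

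For $CK_6$ map $U(gl_4)$ to a Weyl algebra by $e_{ik}\mapsto\sum_{r=1}^2z_{ir}\frac\pa{\pa z_{kr}}$. The Capelli identity \cite{CSS} writes the image of a Capelli minor as a sum of products of $3\times3$ minors of the matrices $(z_{ir})$ and $(\frac\pa{\pa z_{kr}})$. These matrices have only two columns, so the image is zero. Let the Weyl algebra act on $\C[y_{ir}]$ by $z_{ir}\mapsto-\frac\pa{\pa y_{ir}}$ and $\frac\pa{\pa z_{ir}}\mapsto y_{ir}$. By the Cauchy formula this space contains the $gl_4$-modules of highest weights $(-2,-2,-2-n,-2-n')$, $0\le n\le n'$. For $n=-c-j$ and $n'=-c+j$ this module is $F(\nu)$.

Let $\mf q\subset S(\g_0)$ be the ideal generated by the symbols of the elements of $\mc G$. We claim that it is prime. For $CK_6$ it is the ideal of the matrices of rank at most two \cite{BV}. For $K(1,N)$ the Pl\"ucker quadrics define the coordinate ring of the cone of decomposable bivectors, which is a normal domain \cite{BV}. To it we adjoin a square root $2L_0$ of the symbol of $\Omega$. This symbol is not a square in the field of fractions, since by normality a square root would be a non-zero $G$-invariant linear form. The claim follows.

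A generic point of the zero set of $\mf q$ is $G$-conjugate to a point of $\kk^\perp\subset\g_0^*$. Indeed, for $CK_6$ it is conjugate to ${\rm diag}(c_1,c_2,0,0)$, which is orthogonal to $\kk$ under the trace form. For $K(1,N)$ its bivector spans a non-degenerate plane, so its restriction to $so(V)$ is conjugate to a multiple $c_1\ep_1$, and also to $-c_1\ep_1$. Its value on $2L_0$ is $\pm c_1$, so one of these two conjugates kills $\kk$.

By Lemma \ref{right} the symbols of the elements of $I$ vanish on $\kk^\perp$. Since $I$ is $G$-stable, they vanish on the zero set of $\mf q$, and so $\operatorname{gr}I\subset\mf q$. Thus $I$ and the ideal generated by $\mc G$ have the same associated graded ideal, and they coincide.
\end{proof}

\begin{lem}\label{sheaf}
For any module $M$ of positive energy, $I$ acts as zero on the cohomology sheaves of $\mc C(M,0)$.
\end{lem}

\begin{proof}
We work on an open subset of $Q$ over which $G\to Q$ has a section $\sigma$. Let $f\otimes u\in\mc O\otimes U(\g_0)$ act by first applying $u$ and then multiplying by $f$.

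Let $X=[x,y]\in\kk$, where $y\in\g_\half$. The element ${\rm Ad}(\sigma)X$ acts on $M^n\otimes\omega(n)$ as a sum of two operators, one for each factor. Its value at each point stabilizes that point, and $\kk$ kills $x$. So the operator on $\omega(n)$ is the scalar $\theta(X)$. The operator on $M^n$ is the anticommutator of the $\mc O$-linear operators $\sigma x$ and $\sigma y$. When $\mc O(-1)$ is trivialized by $\sigma x$, the differential $\delta$ becomes the operator $\sigma x$. Hence ${\rm Ad}(\sigma)X-\theta(X)$ is homotopic to zero.

Let $u\in I$. Since $I$ is $G$-stable, ${\rm Ad}(\sigma)^{-1}u$ lies in $\mc O\otimes I$, and so in $\mc O\otimes\kk_\theta U(\g_0)$ by Lemma \ref{right}. Applying ${\rm Ad}(\sigma)$, we find that $u$ acts as a sum of operators
\[
f\circ\big({\rm Ad}(\sigma)X-\theta(X)\big)\circ u',\qquad f\in\mc O,\ X\in\kk,\ u'\in U(\g_0).
\]
Each of them is zero on the cohomology sheaves.
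\end{proof}

\begin{prop}\label{necessary}
Let $F$ be an irreducible $\g_0$-module with $\dim F>1$. If $M(F)$ is reducible, then $IF=0$.
\end{prop}

\begin{proof}
Put $L=L(F)$. By Lemma \ref{hyper}, $\HH^d(L,0)$ is the kernel of $\tau:F\to Z(L,0)$, so it is $F$ or $0$. By Lemma \ref{sheaf} and the spectral sequence of the cohomology sheaves, it is killed by $I^{d+1}$. If it is $F$, then $IF=0$ by irreducibility. So we assume that $\tau$ is injective for $L$, and show that $M(F)=L$.

Let $M$ be $M(F)$ or $L$. A class in $Z(M,0)$ is represented by a linear map $\psi:V\to M^{N-1}$ such that $v\psi(v)=(v|v)w$ for a fixed $w\in M^N$. The coboundaries are the maps $\psi(v)=vw'$ with $w'\in M^{N-2}$, and for them $w=\pa w'$. So $\psi\mapsto w$ defines a natural map
\[
\pi:Z(M,0)\longrightarrow M^N/\pa M^{N-2}.
\]
It is injective. Indeed, if $w\in\pa M^{N-2}$, we may subtract a coboundary to get $w=0$. Then $(v|v)\pa\psi(v)=v^2\psi(v)=0$ for all $v$, so $\psi=0$.

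For $M(F)$ the map $\pi\tau:F\to\La^NV\otimes F$ is injective by Lemma \ref{hyper}, hence bijective because $F$ is irreducible over $so(V)$. For $L$ the map $\pi\tau$ is injective by assumption. By naturality, the map $\La V\otimes F=M(F)/\pa M(F)\to L/\pa L$ is injective on $\La^NV\otimes F$. Every non-zero $\La V$-submodule of $\La V\otimes F$ meets $\La^NV\otimes F$, so this map is injective. The maximal submodule $K$ is therefore contained in $\pa M(F)$. Since $\pa$ is injective on $L$, we get $K=\pa K$, and so $K=0$.
\end{proof}

For the converse we use operators on $V\otimes F$ in the manner of the characteristic identities of \cite{BG}. Put
\[
A=-\sum_{i<k}X_{ik}\otimes X_{ik},\qquad T=A+\tfrac d2,\qquad b=1\otimes(2L_0+\tfrac d2).
\]
Then $2T+1=\Omega|_{V\otimes F}-1\otimes\Omega$. So $T$ acts on a component $U^{\la\pm\ep_k}$ of $V\otimes U^\la$ as $\pm(\la+\rho|\ep_k)$. For $K(1,N)$ define
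\[
\Pi_\pm=(A+1)(T\pm b).
\]
For $CK_6$ let ${\rm Pf}$ be the central element of $U(so_6)$ which acts on $U^\la$ as the product of the coordinates of $\la+\rho$. Put $B={\rm Pf}|_{V\otimes F}-1\otimes{\rm Pf}$ and $J=\half(1\otimes\Omega+4-b^2)$, and define
\[
\Pi_\pm=T^2-T-J\pm\big(b(T-1)-B\big).
\]
In both cases $\Pi_\pm$ commute with $so(V)$, and they are given by $N\times N$ matrices over $U(\g_0)$ which do not depend on $F$.

Let $\widehat F$ be the $so(V)$-module $V\otimes F$, with $L_0$ acting as $1\otimes L_0-\half$. Define a homomorphism of $\g_0$-modules
\[
\varphi:F\longrightarrow V\otimes\widehat F=M(\widehat F)^1,\qquad\varphi(f)=\sum_i\xi_i\otimes\Pi_-(\xi_i\otimes f).
\]

\begin{lem}\label{singular}
Let $F$ be an irreducible $\g_0$-module with $IF=0$. Then $\Pi_+(V\otimes F)\subset M(F)^1$ and $\varphi(F)\subset M(\widehat F)^1$ consist of singular vectors.
\end{lem}

\begin{proof}
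A vector $\sum\xi_i\otimes f_i$ of degree one is singular if and only if $\sum[y,\xi_i]f_i=0$ for all $y\in\g_\half$. So both assertions say that $F$ is killed by certain elements of $U(\g_0)$ which do not depend on $F$. By the definition of $I$, it suffices to prove them for $F=F(\nu)$ with $\nu=c\ep_1+\gamma_j\in\Sigma_0$.

Let $\la$ be the highest weight of $F(\nu)$. Then $(\la+\rho|\ep_1)=-b$. The module $V\otimes U^\la$ is multiplicity free, and $T=\pm b$ on its component $U^{\la\mp\ep_1}$. For $K(1,N)$ the other components are $U^{\la+\ep_2}$ if $N\ge5$, $U^{\la\pm\ep_2}$ if $N=4$, and $U^\la$ if $N=3$. On each of them $A=-1$. For $CK_6$ we have $\la+\rho=(-b,j+1,-j)$ and $J=j(j+1)$. The components and eigenvalues are as follows, the last column being absent if $j=0$.
\[
\begin{array}{c|cccc}
&\la-\ep_1&\la+\ep_1&\la+\ep_2&\la+\ep_3\\\hline
T&b&-b&j+1&-j\\
B&J&-J&bj&-b(j+1)
\end{array}
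\]
In all cases substitution shows that $\Pi_\pm$ vanishes on every component other than $U^{\la\mp\ep_1}$.

The component $U^{\la-\ep_1}$ of $M(\nu)^1$ is the only copy of $F(\nu+\ep_1)$ in $M(\nu)$, so it is singular by Theorem \ref{structure}. The component $U^{\la+\ep_1}$ of $\widehat F$ is $F(\nu-\ep_1)$. So $\varphi(F)$ lies in the only copy of $F(\nu)$ in $M(\nu-\ep_1)$, which is singular for the same reason.
\end{proof}

\begin{prop}\label{sufficient}
Let $F$ be an irreducible $\g_0$-module with $\dim F>1$. If $IF=0$, then $M(F)$ is reducible.
\end{prop}

\begin{proof}
In the basis $\xi_i$ the matrix of $A$ is $(X_{ik})$. We have $[X_{il},X_{lk}]=-X_{ik}$ for distinct $i,k,l$, and therefore $(A^2)_{ik}-(A^2)_{ki}=-dX_{ik}$. For both algebras $\half(\Pi_++\Pi_-)$ differs from $A^2+\frac N2A$ by a diagonal matrix. Its $(i,k)$ entry minus its $(k,i)$ entry is thus $(N-d)X_{ik}=2X_{ik}$. As $so(V)$ acts non-trivially on $F$, one of $\Pi_+$ and $\Pi_-$ is non-zero.

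If $\Pi_+\ne0$, then $M(F)$ has a non-zero singular vector of degree one by Lemma \ref{singular}, and we are done.

If $\Pi_-\ne0$, then $\varphi$ extends to a non-zero homomorphism $\Phi:M(F)\to M(\widehat F)$. Suppose that $M(F)$ is irreducible, so that $\Phi$ is injective. Let $f\in F$, and let $w$ be the vector obtained by applying $\xi_1\cdots\xi_N\in U(\g_-)$ to $f$. Then $\Phi(w)$ has degree $N+1$, so $\Phi(w)=\pa w'$ for some $w'$. By \eqref{torsion}, applied to the cokernel of $\Phi$, the vector $Xw'$ lies in the image of $\Phi$ for every $X\in so(V)$. Since $\Phi(Xw)=\pa Xw'$, it follows that $Xw\in\pa M(F)$. But the class of $Xw$ in $\La V\otimes F$ is $\xi_1\cdots\xi_N\otimes Xf$. Hence $Xf=0$ for all $X$ and $f$, a contradiction.
\end{proof}

The results of this section combine to give the following theorem.

\begin{thm}\label{general}
Let $\g$ be $(CK_6)_+$ or $K(1,N)_+$ with $N\ge3$, and let $F$ be an irreducible $\g_0$-module of any dimension. Then $M(F)$ is reducible if and only if $F$ is annihilated by $\mc G$ and $F\not\cong U^{1-\frac N2,0}$.
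\end{thm}

\begin{proof}
For $\dim F>1$ this follows from Lemma \ref{generators} and Propositions \ref{necessary} and \ref{sufficient}. The module $U^{\Delta,0}$ is killed by $\mc G$ exactly when $\Delta(2\Delta+d)=0$ for $K(1,N)$, and exactly when $\Delta(\Delta+1)(\Delta+2)=0$ for $CK_6$. By Lemma \ref{weights} these are precisely the one-dimensional modules $U_\mu$. Theorem \ref{structure} shows that all of them except $F'=U^{1-\frac N2,0}$ give a reducible $M(F)$.
\end{proof}

\begin{rem}
For the $N=3$ algebra the criterion is the single equation $\Omega=2\Delta(2\Delta+1)$. On the $sl_2$-module of dimension $\La+1$ it factors into the two conditions $4\Delta-\La=0$ and $4\Delta+\La+2=0$ of \cite{CL}. When $F$ is infinite-dimensional and $M(F)$ is reducible, we have not determined its composition factors. Modules which are not of positive energy are not considered here.
\end{rem}

\end{document}
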